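# A short proof of the Buser–Makover–Muetzel–Silhol estimates for surfaces with a short geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buser, Makover, Muetzel and Silhol compared the Gram period matrix of a hyperbolic surface that has a short geodesic with its limits under grafting and under Fenchel–Nielsen pinching. We derive their comparison theorems from one inequality for test forms and one explicit map of a pentagon. In the nonseparating case the proof also improves several error terms, and its constants depend on neither the genus nor the systole.

## 1. Introduction

**Previous results.** Fay [F] and Yamada [Y] expanded the period matrix near a fixed curve with one node in terms of the plumbing parameter. Hu and Norton [HN] extended this to arbitrary stable curves. In those expansions the constants depend on the limit curve.

Buser, Makover, Muetzel and Silhol [BMMS] start from a smooth hyperbolic surface and bound the errors by its geometry. Their main theorems, 1.3 and 1.4, treat a nonseparating geodesic. Their Theorems 1.1 and 1.2 treat a separating one. I know of no other proof of these results.

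Their proof of the main theorems uses decay and damping lemmas, capacity estimates, a "relaxed" dual basis, and a convergence theorem for harmonic forms. It then estimates the various energies and periods one at a time. It also imports a quasiconformal map of pairs of pants from the companion paper [BMMS2].

**What is new.** We prove all four theorems without using any result of [BMMS] or [BMMS2]. There are two ingredients.

1. Cutting off a harmonic form on the limit surface preserves wedge products exactly. The upper energy bound for $\star\eta$ therefore gives the lower bound for $\eta$. The resulting inequality (Proposition 1) controls all matrix entries at once. In the nonseparating case we never analyse the harmonic forms of the varying surface.
2. The map of pairs of pants can be given by a closed formula, followed by a linear interpolation (Lemma 2).

The limit invariants, the essential energy, and the use of cut-offs and quasiconformal comparison come from [BMMS]. Obtaining lower bounds from conjugate test forms is a classical idea [PS].

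## 2. Statements

### The two degenerations

Forms are real, and $E_D(\omega)=\int_D\omega\wedge\star\omega$ denotes energy. Put $\mathbb T=\mathbb R/\mathbb Z$. Cylinders $I\times\mathbb T$ have coordinates $(x,y)$, with $\star dx=dy$.

Let $M$ be a compact Riemann surface, possibly disconnected, with two boundary circles analytically parametrized by $\mathbb T$. Attach the *ends* $Z_+=[0,\infty)\times\mathbb T$ and $Z_-=(-\infty,0]\times\mathbb T$, or else a *neck* of length $L$:
$$R=M\cup Z_+\cup Z_-,\qquad R[L]=M\cup\big([0,L]\times\mathbb T\big).$$
The neck is attached at $x=0$ like $Z_+$ and at $x=L$ like $Z_-$. Let $\bar R$ be $R$ with its two punctures filled in.

Throughout, $S$ is a closed hyperbolic surface of genus $g\ge2$, and $\gamma$ is a simple closed geodesic of length $\ell\le\frac12$. The simple closed geodesics $\alpha_1,\dots,\alpha_{2g}$ form a canonical homology basis: $\alpha_{2k-1}$ meets $\alpha_{2k}$ once, positively, and all other pairs are disjoint. For a surface $\Sigma$ marked by $S$, the *Gram period matrix* $(p_{ij}(\Sigma))$ is the Gram matrix of the harmonic forms dual to this basis.

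*Grafting.* The part of the collar of $\gamma$ between the two parallel curves of length 1 is conformally $[0,L_\ell]\times\mathbb T$, where
$$L_t=\frac{\pi-2\arcsin t}{t}\ge\frac2t\qquad(0<t\le\tfrac12).$$
The rest of $S$ is its *main part*. The grafting limit $G$ is the surface $R$ built on this main part. The grafted surfaces are the $G[L]$, and $S=G[L_\ell]$.

*Fenchel–Nielsen pinching.* Fix a pants decomposition containing $\gamma$. Change the length of $\gamma$ to $t$, keeping all other lengths and all twists fixed. As in [B], twists are measured as fractions of a full turn. This gives surfaces $F_t$, with $S=F_\ell$, and a limit $F$ with two cusps.

The markings send hexagons to hexagons, are affine on the pants curves, and preserve the coordinate $y$ around $\gamma$. The main part of $F$ is bounded by the horocycles of length 1, and $F$ is the surface $R$ built on it.

### Nonseparating case

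Let $\alpha_2=\gamma$, oriented by increasing $y$, and let $R$ be $G$ or $F$. After a homotopy fixing $\alpha_1\cap\gamma$, the curve $\alpha_1$ crosses the neck along a line $y=y_0$. On $R$ it becomes an arc between the punctures that follows $y=y_0$ in both ends. We take $\alpha_2$ on $R$ to be a boundary curve of $M$.

The invariants of [BMMS] are defined from the following forms.

- $\tau$ is the differential of a harmonic function on $R$ with logarithmic poles at the punctures, normalized by $\int_{\alpha_2}\star\tau=1$.
- $\sigma_3,\dots,\sigma_{2g}$ are the harmonic forms on $\bar R$ dual to $\alpha_3,\dots,\alpha_{2g}$.
- $\sigma_2$ has zero periods on $\alpha_3,\dots,\alpha_{2g}$, and $\sigma_2-\star\tau$ is harmonic on $\bar R$.

Put $\sigma_1=0$ and $\kappa_1=1$, and define
$$m=\lim_{h\to\infty}\big(E_{M\cup\{|x|\le h\}}(\tau)-2h\big),\qquad \kappa_j=-\int_{\alpha_1}\sigma_j\quad(j\ge2),$$
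$$q_{22}(\lambda)=\lambda+E(\sigma_2-\star\tau),\qquad q_{ij}(\lambda)=\int_R\sigma_i\wedge\star\sigma_j\quad\text{for }(i,j)\ne(2,2),$$
$$P_{ij}(\lambda)=q_{ij}(\lambda)+\frac{\kappa_i\kappa_j}{\lambda}.$$

**Theorem A.** *Let $(\Sigma,R,L,\varepsilon)$ be either*
$$\big(G[L],\,G,\,L,\,6e^{-2\pi L}\big)\ \text{ with }L\ge1,\qquad\text{or}\qquad\big(F_t,\,F,\,L_t,\,2t^2\big)\ \text{ with }0<t\le\tfrac12 .$$
*Put $\lambda=m+L$ and $w_j=q_{jj}(m)+m\kappa_j^2/\lambda^2$. Then, for all $i,j$,*
$$|p_{ij}(\Sigma)-P_{ij}(\lambda)|\le\varepsilon\sqrt{w_iw_j}.\tag{1}$$
*Suppose that all $\alpha_j$ have length at most $A$ on $S$. Put $B=\frac A2\cosh\frac A2$ and $C=2B+B^2$. Then*
$$w_1\le C/L^2,\qquad w_j\le C\quad(j\ge2).\tag{2}$$

This contains Theorems 1.3 and 1.4 of [BMMS], as the orders of the errors show:

| entry | grafting, [BMMS] | grafting, here | pinching, [BMMS] | pinching, here |
|---|---|---|---|---|
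| $(1,1)$ | $L^{-1}e^{-2\pi L}$ | $L^{-2}e^{-2\pi L}$ | $t^4$ | $t^4$ |
| $(1,2)$ | $L^{-1}e^{-\pi L}$ | $L^{-1}e^{-2\pi L}$ | $t^2$ | $t^3$ |
| $(1,j)$, $j\ge3$ | $L^{-1}e^{-2\pi L}$ | $L^{-1}e^{-2\pi L}$ | $t^3$ | $t^3$ |
| $(2,2)$ | $L^{-1}e^{-\pi L}$ | $e^{-2\pi L}$ | $t^2$ | $t^2$ |
| other $i,j\ge2$ | $e^{-2\pi L}$ | $e^{-2\pi L}$ | $t^2$ | $t^2$ |

The constants in [BMMS] depend on $A$, on $g$, and on the shortest closed geodesic other than $\gamma$. Ours depend only on $A$.

### Separating case

Let $\gamma$ separate $S$ into $S_1$ and $S_2$, with each $\alpha_j$ contained in one of them. Write $p=p(S)$. Let $p^G$ and $p^F$ be the block diagonal Gram period matrices of the disconnected surfaces $\bar G$ and $\bar F$. Let $C(\gamma)$ be the standard collar, and put $\mu=\exp\big(-2\pi^2(\frac1\ell-\frac12)\big)$.

**Theorem B** ([BMMS, Theorems 1.1 and 1.2]).

(a) *If a harmonic form $\sigma$ on $S$ has zero periods on $S_2$, then*
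$$E_{S_2}(\sigma)\le\mu E_S(\sigma),\qquad E_{S_2\setminus C(\gamma)}(\sigma)\le\mu^2E_{C(\gamma)}(\sigma).$$

(b) *Off the diagonal blocks, $|p_{ij}|\le\mu\sqrt{p_{ii}p_{jj}}$. In the diagonal blocks,*
$$|p_{ij}-p^G_{ij}|\le\mu^2\sqrt{p_{ii}p_{jj}},\qquad |p_{ij}-p^F_{ij}|\le6\ell^2\sqrt{p_{ii}p_{jj}}.$$
*Under the square roots, $p$ may be replaced by $p^G$ or $p^F$.*

### Standard tools

We use Riemann's bilinear relation and the fact that a harmonic form minimizes energy in its cohomology class [FK]. Closed forms are allowed to be locally differentials of Lipschitz functions.

We also use hyperbolic trigonometry and the collar theorem [B, Chapters 2 and 4]. In conformal coordinates, the collar theorem says that a simple closed geodesic of any length $t$ has the embedded standard collar
$$\Big\{0<x<\frac\pi t,\ \ |\cos tx|<\frac1{\cosh(t/2)}\Big\}\times\mathbb T,\qquad ds^2=\frac{t^2(dx^2+dy^2)}{\sin^2tx}.\tag{3}$$
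Here $\cos tx$ is the hyperbolic tangent of the signed distance to the geodesic. The $x$-interval has length at least $(\frac t2\cosh\frac t2)^{-1}$. For $t\le\frac12$ it contains $[\frac12,\frac\pi t-\frac12]$, because $\cos\frac t2\cosh\frac t2<1$.

## 3. The comparison inequality

Let $M$, $R$ and $R[L]$ be as at the start of Section 2, with $L\ge1$. Let $V$ be the space of harmonic forms $\eta$ on $R$ such that
$$\eta=a\,dx+b\,dy+du_\pm\quad\text{on }Z_\pm .$$
Here the constants $a,b$ are the same at both ends, and the harmonic functions $u_\pm$ tend to $0$ at infinity. Thus $u_\pm$ decay exponentially and have mean zero on every circle $x=\text{const}$. Define
$$\mathcal E(\eta)=E_M(\eta)+E_{Z_+}(du_+)+E_{Z_-}(du_-),\qquad N(\eta)=\mathcal E(\eta)+L(a^2+b^2).$$
Write $N(\eta,\zeta)$ for the associated symmetric bilinear form. The operator $\star$ preserves $V$, $\mathcal E$ and $N$.

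Put $h=L/2$. Let $\chi(x)$ equal $1$ for $x\le h-\frac1{4\pi}$, equal $0$ for $x\ge h$, and be linear in between. Define a closed form $T\eta$ on $R[L]$ to be $\eta$ on $M$, and on the neck to be
$$a\,dx+b\,dy+dU,\qquad U(x,y)=\chi(x)\,u_+(x,y)+\chi(L-x)\,u_-(x-L,y).$$

The key identity is
$$\int_{R[L]}T\eta\wedge T(\star\zeta)=N(\eta,\zeta)\qquad(\eta,\zeta\in V).\tag{4}$$
To prove it, let $\tilde u_\pm$ and $\tilde U$ be the functions belonging to $\star\zeta$. On the neck, the constant parts give the term of $N$ that contains $L$. The mixed terms integrate to zero on each circle. By Stokes' theorem, the remaining term is
$$\int_{\text{neck}}dU\wedge d\tilde U=\int_{x=L}U\,d\tilde U-\int_{x=0}U\,d\tilde U=\int_{Z_-}du_-\wedge d\tilde u_-+\int_{Z_+}du_+\wedge d\tilde u_+ .$$
Adding the integral over $M$ gives (4).

**Proposition 1.** *Let $f:\Sigma\to R[L]$ be an orientation-preserving bi-Lipschitz homeomorphism that is $K$-quasiconformal over $M$ and conformal over the neck. Let $\hat\eta$ be the harmonic form on $\Sigma$ cohomologous to $f^*T\eta$. Then, with $\varepsilon=\max(K-1,\,6e^{-2\pi L})$,*
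$$\Big|\int_\Sigma\hat\eta\wedge\star\hat\zeta-N(\eta,\zeta)\Big|\le\varepsilon\sqrt{\mathcal E(\eta)\,\mathcal E(\zeta)}\qquad(\eta,\zeta\in V).$$
*On the subspace of forms that vanish on a given end, $e^{-2\pi L}$ may be replaced by $e^{-4\pi L}$.*

*Proof.* **Upper bound.** On $Z_+$ write $u=u_+=\sum_{n\ne0}c_ne^{-2\pi|n|x+2\pi iny}$. Then $E(du)=2\pi\sum|n||c_n|^2$, so
$$\int_{\mathbb T}u(x,y)^2\,dy\le\frac1{2\pi}e^{-4\pi x}E(du).$$
Pointwise, $|d(\chi u)|^2=\langle du,d(\chi^2u)\rangle+\chi'^2u^2$. The first term on the right integrates to $E(du)$, because $u$ is harmonic and $\chi^2u-u$ vanishes at $x=0$ and decays. Hence
$$E(d(\chi u))=E(du)+\int\chi'^2u^2\le\big(1+2e\cdot e^{-4\pi h}\big)E(du).$$
The same holds for $u_-$, and $2e<6$.

The two summands of $U$ live on different halves of the neck, and $dU$ is orthogonal to $dx$ and $dy$. Pulling back by $f$ multiplies the energy on $M$ by at most $K$ and preserves it on the neck. Therefore
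$$E(\hat\eta)\le E(f^*T\eta)\le N(\eta)+\varepsilon\,\mathcal E(\eta).\tag{5}$$

**Lower bound.** Wedge integrals depend only on cohomology classes and are preserved by $f$. So (4), followed by (5) for $\star\eta$, gives
$$2N(\eta)=2\int_\Sigma\hat\eta\wedge\widehat{\star\eta}\le E(\hat\eta)+E(\widehat{\star\eta})\le E(\hat\eta)+N(\eta)+\varepsilon\,\mathcal E(\eta).$$
Thus $|E(\hat\eta)-N(\eta)|\le\varepsilon\,\mathcal E(\eta)$ on $V$. The stated inequality follows by polarization.

If $\eta$ vanishes on one end, then so does $\star\eta$, and $U$ has only one summand. We may then run the same argument with $h=L$. This changes $T\eta$ only by an exact form. ∎

## 4. Pinching a pair of pants

A map with the following properties is the input that [BMMS] takes from [BMMS2]. We construct one directly. The geodesic $\gamma$ may be separating or not.

**Lemma 2.** *For $0<t\le\frac12$ there is a marking-preserving bi-Lipschitz homeomorphism $f:F_t\to F[L_t]$ that is $(1+2t^2)$-quasiconformal between the main parts and is the identity on the neck $[0,L_t]\times\mathbb T$.*

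*Proof.* On either side of $\gamma$ use the coordinates (3), with $x\le\pi/(2t)$. In a cusp use coordinates $(X,Y)$ with metric $(dX^2+dY^2)/X^2$. The main parts end at $x=x_t:=\arcsin(t)/t$ and at $X=1$.

**Step 1: pentagons.** A pair of pants adjacent to $\gamma$ is the double of a right-angled hexagon. If one side of the hexagon lies on $\gamma$, cut along the common perpendicular from that side to the opposite one. If two sides lie on $\gamma$, cut along the axis of symmetry that exchanges them.

In both cases we get two right-angled pentagons. Label the sides of each, and their lengths, by $a,b,c,d,s$ in cyclic order, with $c$ on $\gamma$ and $a$ on another pants curve. The cut is $d$ in the first case and $s$ in the second. The pentagon formulas [B, §2.3] are
$$\cosh a=\sinh c\sinh d,\qquad\cosh b=\coth a\coth c,\qquad\cosh c=\coth b\coth d.\tag{6}$$

Put $\theta=tx$ and $v=ty$, measuring $y$ from the side $b$. The geodesic perpendicular to the line $v=v_0$ at distance $\rho$ from $\gamma$ has equation $\cos\theta=\tanh\rho\,\cosh(v-v_0)$. So the pentagon is
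$$\Pi=\big\{0\le v\le c,\ \ 0<\theta\le\tfrac\pi2,\ \ \cos\theta\le\tanh b\cosh v,\ \ \cos\theta\le\tanh d\cosh(c-v)\big\}.$$
By (3), it contains all points with $0\le v\le c$ and $\frac t2\le\theta\le\frac\pi2$.

A hexagon side on $\gamma$ consists of one or two sides $c$, with $\sum c=t/2$. Summing over these, put
$$\nu=\frac1{2\sum\sinh c},\qquad W=\nu\sinh c,\qquad\Lambda=\nu\cosh c,\qquad r=W\tanh a=\frac\Lambda{\cosh b}.$$
In the half-plane $X>0$ let
$$Q=\big\{0\le Y\le W,\ \ X^2+Y^2\ge r^2,\ \ X^2+(Y-W)^2\ge W^2-r^2\big\}.$$
The two circles are orthogonal, so $Q$ is a quadrilateral with three right angles and an ideal vertex. The circles meet where $Y/X=\sinh a$, so the side on the first circle has length $a$.

Glue the two quadrilaterals as the two pentagons were glued. In the first case they fit because, by (6), the radius $\sqrt{W^2-r^2}=\nu/\sinh d$ is the same for both. In the second case they are mirror images. The result is half of the limit pair of pants, since its sides on the pants curves have the required lengths. As $\sum W=\frac12$, the coordinates $(X,Y)$ are the cusp coordinates.

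**Step 2: the map.** Put $\beta=\tanh b\cosh v$ and $D=|e^{i\theta}-\beta|$. Define $\Phi(x,y)=(X,Y)$ by
$$\boxed{\,X=\frac{\Lambda D}{\cosh v},\qquad Y=\Lambda\tanh v.\,}$$
(In Klein models this is a projective map.) We have
$$X^2+Y^2=\Lambda^2\Big(1+\tanh^2b-\frac{2\tanh b\cos\theta}{\cosh v}\Big).$$
Together with (6), this gives
$$X^2+Y^2-r^2=\frac{2\Lambda^2\tanh b}{\cosh v}\big(\tanh b\cosh v-\cos\theta\big),$$
$$X^2+(Y-W)^2-(W^2-r^2)=\frac{2\Lambda^2\tanh b}{\cosh v}\big(\tanh d\cosh(c-v)-\cos\theta\big).$$

Now $Y$ increases from $0$ to $W$ with $v$, and $X$ increases with $\theta$. By the two identities, $\Phi$ therefore maps $\Pi\cap\{x\le\frac12\}$ homeomorphically onto the compact part of $Q$ cut off by the curve $\Phi(\frac12,\cdot)$, sending sides to corresponding sides.

On the side $a$ we have $\beta=\cos\theta$, so $D=\sin\theta$ and $Y/X=\sinh v/\sin\theta$. These two quotients are the hyperbolic sines of the distances to $Y=0$ and to $v=0$. So $\Phi$ is an isometry on $a$.

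On the side $d$ we have $X=\nu|e^{i\theta}-\coth d|$. So in the first case the maps of the two pentagons agree along the cut. In the second case they agree by symmetry.

**Step 3: the derivative.** Let $x\le\frac12$, so that $\theta,v\le t/2$. On $\Pi$ we have $\beta\ge\cos\theta$ and, by (6),
$$\beta\cos\theta\le\frac{\cosh v\cosh(c-v)}{\cosh c}\le1 .$$
Hence $0\le\beta-\cos\theta\le\sin\theta\tan\theta$ and $0\le1-\beta\cos\theta\le\sin^2\theta$. Also
$$D^2=\sin^2\theta+(\beta-\cos\theta)^2=(\beta\sin\theta)^2+(1-\beta\cos\theta)^2 .$$
It follows that $\sin\theta\le D\le\tan\theta$, and that $(\beta\sin\theta,\,1-\beta\cos\theta)=D(\cos\psi,\sin\psi)$ for some $0\le\psi\le\theta$. Differentiation gives
$$\frac{\partial(X,Y)}{\partial(x,y)}=k\begin{pmatrix}\cos\psi&-\tanh v\,\sin\psi\\0&1/\cosh v\end{pmatrix},\qquad\frac Xx=k\,\frac D\theta,\qquad k=\nu t\,\frac{\cosh c}{\cosh v}.$$

Let $J=[\cos\frac t2,\,1/\cos\frac t2]$ and $\delta=\tan^2\frac t2$. The number $\nu t=\sum c/\sum\sinh c$ lies in $[1/\cosh\frac t2,\,1]$. Therefore $k$, $\cos\psi$, $1/\cosh v$ and $D/\theta$ all lie in $J$.

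A product of two numbers from $J$ is within $\delta$ of $1$. Moreover $k\tanh v\sin\psi\le\frac t2\tan\frac t2\le\delta$. Consequently,
$$\text{all entries of }d\Phi-I\text{ are at most }\delta\text{ in absolute value},\qquad|X-x|,\ |Y-y|\le\delta/2.\tag{7}$$
The last bound follows by integrating from $y=0$.

**Step 4: interpolation.** Let $y$ and $Y$ now run over $[0,\frac12]$, along a whole hexagon side. On a second pentagon this replaces them by $\frac12-y$ and $\frac12-Y$, which preserves (7). Put $\Delta(y)=\Phi(\frac12,y)-(\frac12,y)$. Its second component vanishes at $y=0$ and $y=\frac12$. Continue $\Phi$ to $[\frac12,1]\times[0,\frac12]$ by
$$\Psi(x,y)=(x,y)+2(1-x)\Delta(y).$$
By (7), the entries of $d\Psi-I$ are also at most $\delta$ in absolute value. So $\Psi-\mathrm{id}$ has Lipschitz constant at most $2\delta<1$. Hence $\Psi$ is a bi-Lipschitz map onto the region between $\Phi(\frac12,\cdot)$ and the line $X=1$.

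For $t\le\frac12$ we have $\delta\le0.27\,t^2$. Both $\Phi$ and $\Psi$ therefore have dilatation at most
$$\frac{1+2\delta}{1-2\delta}\le1+\tfrac54t^2 .$$
Precompose $\Psi$ with the affine map $[\frac12,x_t]\to[\frac12,1]$ in the variable $x$. Its dilatation is $2x_t-1\le1+\frac25t^2$, and $(1+\frac54t^2)(1+\frac25t^2)\le1+2t^2$.

Double these maps across the seams, and use the identity on all other pairs of pants. The maps are isometric on the pants curves other than $\gamma$ and preserve the feet of the seams. Since the twists are unchanged, they glue to a map between the main parts. This map preserves $y$ on the boundary, so it extends by the identity over the neck. It sends hexagons to corresponding hexagons, so it preserves the marking. ∎

## 5. Proof of Theorem A

We apply Proposition 1, with $f=\mathrm{id}$ for grafting and with the map of Lemma 2 for pinching. In the second case $6e^{-2\pi L_t}\le6e^{-4\pi/t}\le2t^2$. So in both cases the proposition holds with the $\varepsilon$ of the theorem. It remains to find the forms in $V$ that correspond to the dual basis of $\Sigma$.

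The forms $\tau$, $\sigma_2$ and $\sigma_j$ ($j\ge3$) lie in $V$, with $(a,b)=(1,0)$, $(0,1)$ and $(0,0)$ respectively. Since $dx$ is orthogonal to $du_\pm$ on each circle, $\mathcal E(\tau)=m$. In particular $m>0$ and $N(\tau)=\lambda$.

**Periods.** The map $T$ preserves the periods over $\alpha_2,\dots,\alpha_{2g}$, which lie in $M$. If $a=0$, the integral of $T\eta$ across the neck along $y=y_0$ is $u_-(0,y_0)-u_+(0,y_0)$. This is also the integral of $\eta$ along the two rays $y=y_0$. So $\int_{\alpha_1}T\sigma_j=-\kappa_j$ for $j\ge2$.

The form $T\tau$ has zero periods over $\alpha_2,\dots,\alpha_{2g}$. By (4) and the bilinear relation, every $\eta\in V$ satisfies
$$N(\tau,\eta)=\int_{\alpha_1}T\tau\cdot\int_{\alpha_2}T(\star\eta)=a\int_{\alpha_1}T\tau,\tag{8}$$
where $a$ is the $dx$-coefficient of $\eta$. Taking $\eta=\tau$ gives $\int_{\alpha_1}T\tau=\lambda$. Hence, for
$$\eta_j=\sigma_j+\frac{\kappa_j}\lambda\,\tau\qquad(1\le j\le2g),$$
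the forms $\hat\eta_j$ are exactly the dual basis of $\Sigma$.

**Inner products.** By (8), $\tau$ is $N$-orthogonal to every $\sigma_j$ and to every form harmonic on $\bar R$. Applying $\star$ shows that $\star\tau$ is $N$-orthogonal to $\sigma_2-\star\tau$. So $N(\sigma_2)=q_{22}(\lambda)$.

For $(i,j)\ne(2,2)$ we have $N(\sigma_i,\sigma_j)=q_{ij}(\lambda)$, because $dy$ is orthogonal to $du_\pm$ on each circle. Therefore
$$N(\eta_i,\eta_j)=P_{ij}(\lambda),\qquad\mathcal E(\eta_j)=P_{jj}(\lambda)-L\Big(\frac{\kappa_j^2}{\lambda^2}+\delta_{2j}\Big)=w_j,$$
where $\delta_{2j}$ is the Kronecker symbol. Proposition 1 now gives (1).

**The constants.** We use the collar test form of Buser and Sarnak [BS]. Let $l$ be the length of the $x$-interval of the collar (3) around the basis curve that meets $\alpha_j$. The form $\pm dx/l$ on this collar, extended by zero, represents the $j$-th dual class and has energy $1/l$. Hence $p_{jj}(S)\le B$.

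Now apply (1) to $S$ itself, which belongs to both families. There $\varepsilon\le\frac12$ and $\lambda=\lambda_0:=m+L_\ell$. Since $w_j\le P_{jj}(\lambda_0)$, we obtain
$$q_{jj}(\lambda_0)+\kappa_j^2/\lambda_0=P_{jj}(\lambda_0)\le2p_{jj}(S)\le2B .$$
The case $j=2$ gives $m\le\lambda_0\le2B$. It follows that $q_{jj}(m)\le2B$ and $\kappa_j^2\le4B^2$ for all $j$.

These quantities do not depend on $L$. For any $L\ge1$ we have $\lambda\ge L$ and $\lambda^2\ge4mL\ge4m$. So $w_1=m/\lambda^2\le2B/L^2$ and $w_j\le2B+B^2$, which proves (2). ∎

## 6. Proof of Theorem B

By (3), $C(\gamma)$ contains a cylinder $C'=[0,L]\times\mathbb T$ of length $L=\pi/\ell-1$, with $\gamma$ at $x=L/2$ and $S_2$ to its right. Put
$$\varrho=e^{-2\pi L}=e^{2\pi-\pi^2}\mu\le\mu/36 .$$

**(a)** We use the classical Saint-Venant argument (compare [T]). Write $\sigma=du$ on $S_2\cup C'$. Let $H(x)$ be the energy of $\sigma$ on the whole part of $S$ to the right of the circle $\{x\}\times\mathbb T$. Green's formula gives
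$$\int_{\mathbb T}u_x\,dy=0,\qquad H(x)=-\int_{\mathbb T}uu_x\,dy .$$
By the first identity, we may subtract from $u$ its mean on the circle in the second. Wirtinger's inequality then gives
$$H(x)\le\frac1{2\pi}\|u_y\|_{L^2(\mathbb T)}\|u_x\|_{L^2(\mathbb T)}\le\frac1{4\pi}\int_{\mathbb T}(u_x^2+u_y^2)\,dy=-\frac{H'(x)}{4\pi}.$$
So $H(x)\le e^{-4\pi x}H(0)$. At $x=L/2$ this yields $E_{S_2}(\sigma)\le\varrho E_S(\sigma)$. At $x=L$ it yields $H(L)\le\varrho^2\big(E_{C'}(\sigma)+H(L)\big)$. Hence
$$E_{S_2\setminus C(\gamma)}(\sigma)\le H(L)\le\frac{\varrho^2}{1-\varrho^2}E_{C'}(\sigma)\le\mu^2E_{C(\gamma)}(\sigma).$$

**(b)** Let $\eta_j$ be the dual basis of harmonic forms on $\bar R$, where $R$ is $G$ or $F$. Each $\eta_j$ lies in $V$ and vanishes on one component of $R$. On the span of these forms, $N=\mathcal E=E$.

For $R=G$, apply Proposition 1 with $f=\mathrm{id}$ and with $M$ the closure of $S\setminus C'$. This choice of $M$ produces the same limit $G$. For $R=F$, use Lemma 2 with $t=\ell$. In both cases the $\hat\eta_j$ form the dual basis of $S$. We obtain
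$$|p_{ij}|\le6\varrho\sqrt{p^G_{ii}p^G_{jj}}$$
off the diagonal blocks, and
$$|p_{ij}-p^G_{ij}|\le6\varrho^2\sqrt{p^G_{ii}p^G_{jj}},\qquad|p_{ij}-p^F_{ij}|\le2\ell^2\sqrt{p^F_{ii}p^F_{jj}}$$
in the diagonal blocks. The bound with $\varrho^2$ uses the last sentence of the proposition.

Taking $i=j$ shows that $p_{jj}/p^G_{jj}$ and $p_{jj}/p^F_{jj}$ lie in $[\frac12,\frac32]$. So changing the matrix under the square roots costs a factor of at most 3. Since $18\varrho\le\mu$ and $18\varrho^2\le\mu^2$, this proves (b). ∎
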